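\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ue}{\approx_{\mathrm u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\cstar}{$\mathrm C^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questione}{Question}

\title[Existence and structure of Rokhlin actions]{Existence, structure and range of Rokhlin actions of finite groups}
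\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L35}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. We determine which actions of $G$ on the Elliott invariant of a unital, stably finite, classifiable \cstar-algebra come from Rokhlin actions. The answer is an ordered version of Higman's criterion, and no UHF-absorption is assumed. It rests on a structure theorem: every Rokhlin action on a separable \cstar-algebra is an inductive limit of shift actions. Consequently, approximately representable actions of finite abelian groups on separable, unital \cstar-algebras are locally representable. For an arbitrary separable \cstar-algebra $A$, we also characterize the homomorphisms $G\to\Aut(A)/_{\ue}$ that lift to Rokhlin actions. For unital $A$, the answer does not change if an anomaly is prescribed. Finally, we show that the UCT problem is equivalent to a question about automorphisms of order two and three of the CAR algebra.
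\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\noindent
A classification theorem for group actions has a uniqueness part and an existence part. For Rokhlin actions of a finite group $G$, a uniqueness theorem is available on every separable \cstar-algebra $A$. By work of Izumi \cite{Izumi1}, Nawata \cite{Nawata} and Gardella--Santiago \cite{GardSant}, such an action is determined up to conjugacy by the induced homomorphism $G\to\Aut(A)/_{\ue}$. This paper is about the existence part.

\begin{questione}
Which homomorphisms $G\to\Aut(A)/_{\ue}$ are induced by Rokhlin actions? If $A$ is classifiable, which $G$-actions on its Elliott invariant are induced by Rokhlin actions?
\end{questione}

Izumi \cite{Izumi2} found that the $K$-groups must be completely cohomologically trivial as $G$-modules. He showed that nothing more is needed for UCT Kirchberg algebras, and he also studied TAF algebras. Gir\'on Pacheco and Szab\'o \cite{GPS} recently extended the range result for Kirchberg algebras to anomalous actions. In another direction, Barlak and Szab\'o \cite{BS} proved that every homomorphism $G\to\Aut(A)/_{\ue}$ lifts if $A$ absorbs $M_{|G|^\infty}$ and is unital, stable or of stable rank one.

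We answer the first question for all separable \cstar-algebras. In the unital case the criterion takes the following form.

\begin{theoreme}[\ref{lifting}]
Let $A$ be separable and unital, and let $\beta_g\in\Aut(A)$ satisfy $\beta_g\beta_h\ue\beta_{gh}$. There is a Rokhlin action $\gamma$ with $\gamma_g\ue\beta_g$ for all $g$ if and only if some projection $e\in A_\infty\cap A'$ satisfies $\sum_{g\in G}[\beta_g(e)]=[1]$ in the Murray--von Neumann semigroup of $A_\infty\cap A'$.
\end{theoreme}

The actions built in \cite{BS} are inductive limits of shift actions, and UHF-absorption is essential to that construction. It turns out that this shape is forced by the Rokhlin property alone.

\begin{theoreme}[\ref{structure}]
An action of $G$ on a separable \cstar-algebra $A$ has the Rokhlin property if and only if $A$ is the closure of an increasing sequence of invariant subalgebras, each isomorphic to some $C(G,B_n)$ with the shift action.
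\end{theoreme}

Local approximation results for the crossed products were known from \cite{OsakaPhillips, Santiago}. The point here is that the subalgebras are nested. It follows that Izumi's notions of approximate and local representability agree on separable, unital \cstar-algebras (\ref{local rep}). It also follows that on these algebras the lifting problem for anomalous Rokhlin actions does not depend on the anomaly (\ref{anomaly}).

The structure theorem leads to the answer to the second question. In the presence of traces, complete cohomological triviality is no longer sufficient. The right condition, which we call being \emph{locally induced}, asks that the identity map of the invariant is locally the sum of the $G$-conjugates of a positive map; see \ref{def li}.

\begin{theoreme}[\ref{range} and \ref{cct}]
Let $A$ be a unital, stably finite, classifiable \cstar-algebra. An action of $G$ on its Elliott invariant comes from a Rokhlin action if and only if it is locally induced. If the closure of the image of $K_0(A)$ in $\Aff T(A)$ is $|G|$-divisible, this happens if and only if $K_0(A)$ and $K_1(A)$ are completely cohomologically trivial.
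\end{theoreme}

Together with Izumi's theorem, this determines the range of the invariant on all unital classifiable \cstar-algebras, and by \ref{anomaly} it does so for every anomaly.

Our last result concerns the UCT problem. Barlak and Szab\'o reduced it to finite cyclic group actions on $\CO_2$ \cite{BS} and on the Razak--Jacelon algebra \cite{BSW}. We move it to the setting of Blackadar's symmetries \cite{Blackadar}, whose fixed point algebras need not be AF.

\begin{theoreme}[\ref{UCT}]
All separable, nuclear \cstar-algebras satisfy the UCT if and only if every action of $\IZ_2$ or $\IZ_3$ on the CAR algebra with the tracial Rokhlin property has an AH fixed point algebra.
\end{theoreme}

This is only a reduction. The UCT problem itself is not settled here.

Section 1 fixes notation and states the classification results that we use. Section 2 contains the lifting criterion, and Section 3 the structure theorem and its consequences. The range theorem is proved in Section 4. In Section 5 we make it explicit in several cases and then turn to the UCT problem.

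\section{Preliminaries}

\begin{nota} The following conventions apply throughout.
\begin{itemize}
\item $G$ is a finite group and $A$ is a separable \cstar-algebra.
\item $U(A)$ is the group of unitaries in $1+A$, taken in the unitization if $A$ has no unit. We write $\varphi\ue\psi$ if $\Ad(u_n)\varphi\to\psi$ pointwise for some $u_n\in U(A)$.
\item $a=_\eps b$ means $\|a-b\|\leq\eps$.
\item $C(G,B)$ carries the \emph{shift} action $\lambda_g(b)(h)=b(g^{-1}h)$.
\item $A_\infty=\ell^\infty(A)/c_0(A)$, and $F(A)$ is the quotient of $A_\infty\cap A'$ by the annihilator of $A$. It is unital. For $x\in F(A)$ and $a\in A$, the product $xa\in A_\infty$ is well-defined.
\item An automorphism of $A$ keeps its name when it acts on $A_\infty$ or $F(A)$. Inner automorphisms act trivially on $F(A)$.
\item $U_c(A)$ is the group of unitaries in $(1+A_\infty)\cap A'$. It maps to the unitary group of $F(A)$, and equals that group if $A$ is unital.
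\end{itemize}
\end{nota}

\begin{defi}
A \emph{tower} is a family $(e_g)_{g\in G}$ of projections in $F(A)$ with sum $1$. An action $\alpha:G\curvearrowright A$ is a \emph{Rokhlin action} if there is a tower with $\alpha_g(e_h)=e_{gh}$. An \emph{approximate action} is a map $\beta:G\to\Aut(A)$ with $\beta_g\beta_h\ue\beta_{gh}$ for all $g,h$. It \emph{lifts} to $\gamma$ if $\gamma_g\ue\beta_g$ for all $g$.
\end{defi}

\begin{rem}\label{projective}
A \cstar-algebra $P$ is projective if every $*$-homomorphism from $P$ to a quotient $B/J$ lifts to $B$. The universal \cstar-algebra generated by a sequence of contractions is projective and maps onto $A$. Finite free products and finite direct sums of separable projective \cstar-algebras are projective; see \cite[Chapter 10]{Loring}.
\end{rem}

We call a unital \cstar-algebra \emph{classifiable} if it is separable, simple, nuclear, $\mathcal Z$-stable and satisfies the UCT. We use the Elliott invariant in the form
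\[
KT_u(A)=\bigl(K_0(A),[1],K_1(A),\Aff T(A),\rho\bigr),
\]
where $\rho:K_0(A)\to\Aff T(A)$ is the pairing. Morphisms preserve $[1]$ and the pairing, and are positive and linear on $\Aff T(A)$.

\begin{theorem}[see \cite{Elliott} for (1), and {\cite[Theorem A, Corollary C]{CGSTW}}]\label{classification}\
\begin{enumerate}
\item Let $K_0,K_1$ be countable abelian groups, $u\in K_0$, $T$ a non-empty metrizable Choquet simplex and $\rho:K_0\to\Aff T$ a homomorphism with $\rho(u)=1$. Then this data is the invariant of a unital classifiable \cstar-algebra.
\item Let $C$ be separable, unital and nuclear with the UCT, and let $B$ be unital and classifiable. Every morphism $KT_u(C)\to KT_u(B)$ that takes traces on $B$ to faithful traces on $C$ is induced by a unital embedding.
\item Every isomorphism between the invariants of two unital classifiable \cstar-algebras is induced by an isomorphism.
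\end{enumerate}
\end{theorem}

\section{An existence theorem for Rokhlin actions on separable \cstar-algebras}
\noindent
We begin by showing that approximately inner automorphisms are locally inner on $F(A)$. The idea of implementing one automorphism at two different speeds is taken from \cite[Section 2]{BS}.

\begin{lemma}\label{two speeds}
Let $\alpha\ue\beta$ be automorphisms of $A$ and let $S\subset F(A)$ be finite. Then there is $w\in U_c(A)$ with $w\beta(x)w^*=\alpha(x)$ for all $x\in S$.
\end{lemma}
\begin{proof}
Replacing $\alpha$ by $\alpha\beta^{-1}$ and $S$ by $\beta(S)$, we may assume $\beta=\id$. Choose $u_k\in U(A)$ with $\Ad(u_k)\to\alpha$, and hence $\Ad(u_k^*)\to\alpha^{-1}$. Represent each $x\in S$ by a central sequence $(x_n)$. Let $k(n)\to\infty$ so slowly that $[u_{k(n)},x_n]\to0$, and let $l(n)\to\infty$ so fast that $\Ad(u_{l(n)})(x_n)-\alpha(x_n)\to0$, for all $x\in S$. Then $w=(u_{l(n)}u_{k(n)}^*)_n$ commutes with $A$ and has the required property.
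\end{proof}

\begin{theorem}\label{lifting}
For an approximate action $\beta$ of $G$ on a separable \cstar-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\beta$ lifts to a Rokhlin action.
\item There are a tower $(e_h)$ and unitaries $w_g\in U_c(A)$ with $w_g\beta_g(e_h)w_g^*=e_{gh}$ for all $g,h\in G$.
\end{enumerate}
If $A$ is unital, these are also equivalent to:
\begin{enumerate}
\item[(3)] There is a projection $e\in F(A)$ with $\sum_g[\beta_g(e)]=[1]$ in the Murray--von Neumann semigroup of $F(A)$.
\end{enumerate}
\end{theorem}

The action will be a limit of inner perturbations, in the spirit of \cite{EvansKishimoto, Izumi1}. To measure how far a map $\beta:G\to\Aut(A)$ is from being an action, we use the seminorm
\[
d_\beta(x)=\max_{g,k\in G}\|\beta_{gk}\beta_k^{-1}(x)-\beta_g(x)\|\leq 2\|x\|.
\]

\begin{lemma}\label{step}
Let $\beta$ be an approximate action satisfying \ref{lifting}(2). Let $E\subset A$ be finite and $\eps>0$. Then there are $v_g\in U(A)$ and positive contractions $f_h\in A$ such that $\beta'_g=\Ad(v_g)\beta_g$ satisfies, for all $a\in E$ and $g,h\in G$:
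\begin{itemize}
\item[(a)] $\|\beta'_g(a)-\beta_g(a)\|\leq d_\beta(a)+\eps$;
\item[(b)] $d_{\beta'}(a)\leq\eps$ and $d_{\beta'}(f_ha)\leq\eps$;
\item[(c)] $\beta'_g(f_ha)=_\eps f_{gh}\beta'_g(a)$;
\item[(d)] $f_ha=_\eps af_h$, \ $f_gf_ha=_\eps\delta_{g,h}f_ha$ \ and \ $\sum_kf_ka=_\eps a$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the $*$-homomorphism
\[
\mu:C(G,A)\to A_\infty,\qquad \mu(b)=\sum_he_h\beta_h(b(h)).
\]
Put $E'=\{0\}\cup\bigcup_k\beta_k^{-1}(E)$, and let $X\subset C(G,A)$ be the set of functions with values in $E'$. Then $X$ is shift-invariant, and $\mu(X)$ contains $a$ and $e_ha$ for all $a\in E$ and $h\in G$.

Let $\delta=\eps/4$. Choose $u_{g,h}\in U(A)$ with $\Ad(u_{g,h})\beta_g\beta_h(c)=_\delta\beta_{gh}(c)$ for all $c\in E'$. The elements
\[
z_g=1+\sum_he_{gh}(u_{g,h}-1)
\]
are unitaries in $1+A_\infty$. The automorphisms $\theta_g=\Ad(z_gw_g)\beta_g$ of $A_\infty$ satisfy
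\begin{equation}\label{theta}
\theta_g(e_hc)=e_{gh}\cdot\Ad(u_{g,h})\beta_g(c)\qquad\text{for all }c\in A.
\end{equation}
Since the $e_h$ are orthogonal, this gives $\theta_g\mu(b)=_\delta\mu(\lambda_gb)$ for $b\in X$. Therefore $\theta_k^{-1}\mu(b)=_\delta\mu(\lambda_k^{-1}b)$, and
\[
\theta_{gk}\theta_k^{-1}\mu(b)=_{2\delta}\mu(\lambda_gb)=_\delta\theta_g\mu(b).
\]
So $d_\theta\leq3\delta$ on $\mu(X)$. For $a\in E$ we also have
\[
\theta_g(a)=_\delta\sum_he_{gh}\,\beta_{gh}\beta_h^{-1}(a)=_{d_\beta(a)}\beta_g(a).
\]
Finally, if $\tilde e_h\in A_\infty\cap A'$ is a positive contraction lifting $e_h$, then \eqref{theta} shows that $\theta_g(\tilde e_ha)=\tilde e_{gh}\theta_g(a)$.

Represent $z_gw_g$ by a sequence in $U(A)$, and $\tilde e_h$ by a sequence of positive contractions. Sufficiently late terms of these sequences can serve as $v_g$ and $f_h$.
\end{proof}

\begin{proof}[Proof of \ref{lifting}]
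The implication $(1)\Rightarrow(2)$ follows by applying \ref{two speeds} to a Rokhlin tower.

$(2)\Rightarrow(1)$: Condition (2) is unaffected by inner perturbations, so \ref{step} can be iterated. Let $(a_n)$ be dense in $A$, and put $\beta^{(0)}=\beta$ and $E_1=\{a_1\}$. Apply \ref{step} to $\beta^{(n-1)}$, $E_n$ and $\eps=2^{-n}$ to obtain $\beta^{(n)}$ and $f^{(n)}_h$. Then put
\[
E_n^+=E_n\cup\bigcup_hf_h^{(n)}E_n,\qquad E_{n+1}=E_n^+\cup\{a_{n+1}\}.
\]
For $x\in E_n^+$ and $m\geq n$, conditions (a) and (b) give
\[
d_{\beta^{(m)}}(x)\leq2^{-m},\qquad\|\beta_g^{(m+1)}(x)-\beta_g^{(m)}(x)\|\leq2^{-m}+2^{-m-1}.
\]
Hence $d_{\beta^{(m)}}\to0$ pointwise on $A$, and $\beta^{(m)}_g$ converges pointwise to an endomorphism $\gamma_g\ue\beta_g$. Moreover $\|\gamma_g(x)-\beta_g^{(n)}(x)\|\leq3\cdot2^{-n}$ for $x\in E_n^+$.

For every map $\beta':G\to\Aut(A)$ we have
\[
\|x-\beta'_1(x)\|\leq d_{\beta'}(x),\qquad\|\beta'_{gk}(x)-\beta'_g\beta'_k(x)\|\leq d_{\beta'}(\beta'_k(x)).
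\]
Taking $\beta'=\beta^{(m)}$ and letting $m\to\infty$, we get $\gamma_1=\id$ and $\gamma_{gk}=\gamma_g\gamma_k$. So $\gamma$ is an action. By (d), the sequences $(f^{(n)}_h)_n$ define a tower. By (c),
\[
\bigl\|\bigl(\gamma_g(f_h^{(n)})-f_{gh}^{(n)}\bigr)\gamma_g(a)\bigr\|\leq7\cdot2^{-n}\qquad\text{for all }a\in E_n.
\]
Thus $\gamma$ has the Rokhlin property.

Now let $A$ be unital. For $(2)\Rightarrow(3)$, take $e=e_1$. If (3) holds, there is a tower with $e_h\sim\beta_h(e)$. Using \ref{two speeds}, we find
\[
\beta_g(e_h)\sim\beta_g\beta_h(e)\sim\beta_{gh}(e)\sim e_{gh}.
\]
For fixed $g$, the sum over $h$ of partial isometries implementing these equivalences is a unitary $w_g$ as in (2).
\end{proof}

In particular, the assumption of unitality, stability or stable rank one in \cite[Theorem 2.3]{BS} can be dropped.

\begin{cor}
If $A$ is separable and $A\cong A\otimes M_{|G|^\infty}$, then every approximate action of $G$ on $A$ lifts to a Rokhlin action.
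\end{cor}
\begin{proof}
Every finite subset of $F(A)$ commutes with a unital copy of $M_{|G|}$ in $F(A)$. Two unital embeddings $M_{|G|}\to F(A)$ with commuting ranges are conjugate by a unitary with finite spectrum, and such a unitary lifts to $U_c(A)$ because it is an exponential. Hence any two unital embeddings are conjugate by an element of $U_c(A)$. It follows that the diagonal matrix units of any one of them satisfy \ref{lifting}(2).
\end{proof}

\section{Inductive limits of shifts and local representability}
\noindent
We first need Rokhlin elements whose translates are exactly orthogonal.

\begin{lemma}\label{orthogonal}
Let $\alpha$ be a Rokhlin action with Rokhlin tower $(e_g)$. Then $e_1$ is represented by positive contractions $f_m\in A$ with $f_m\alpha_g(f_m)=0$ for all $g\neq1$.
\end{lemma}
\begin{proof}
Represent $e_1$ by positive contractions $x_m$, and let $(h_k)$ be an approximate unit for $A$ in $A^\alpha$. After replacing $x_m$ by $h_{k(m)}x_mh_{k(m)}$ with $k(m)\to\infty$ slowly, we have $\|x_m\alpha_g(x_m)\|\to0$ for $g\neq1$. Let $c_m=(x_m-\eta_m)_+$, with support projection $q_m\in A^{**}$. If $\eta_m\to0$ slowly enough, then
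\[
\|q_m\alpha_g(q_m)\|\leq\eta_m^{-2}\|x_m\alpha_g(x_m)\|\to0\qquad\text{for }g\neq1.
\]
Consider the row $X_m=(\alpha_g(c_m))_g$ and the matrix $d_m=\diag(\alpha_g(c_m))_g$. Then $X_m^*X_m=d_m^2+d_mZ_md_m$, where $Z_m$ has zero diagonal and off-diagonal entries $\alpha_g(q_m)\alpha_h(q_m)$. Since $\|Z_m\|\to0$, we get $|X_m|-d_m\to0$, and $X_m^*X_m\geq d_m^2/2$ for large $m$.

For such $m$, the matrix $d_m$ lies in the hereditary subalgebra generated by $|X_m|$. So if $X_m=W_m|X_m|$ is the polar decomposition, the row $Y_m=W_md_m$ has entries in $A$. It satisfies $Y_m^*Y_m=d_m^2$ and $Y_m-X_m\to0$.

Let $G$ act on rows and matrices by applying $\alpha$ and shifting the indices. This action fixes $X_m$ and $d_m$, and hence $Y_m$. Thus $Y_m=(\alpha_g(y_m))_g$ for some contraction $y_m$, and $y_m^*\alpha_g(y_m)=0$ for $g\neq1$. Put $f_m=y_my_m^*$ for large $m$, and $f_m=0$ otherwise. This sequence represents $e_1^2=e_1$.
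\end{proof}

\begin{theorem}\label{structure}
An action $\alpha$ of $G$ on a separable \cstar-algebra $A$ has the Rokhlin property if and only if there are invariant subalgebras $A_1\subset A_2\subset\cdots$ with dense union such that each $(A_n,\alpha)$ is isomorphic to a shift $(C(G,B_n),\lambda)$. If $A$ is unital, one can arrange $1\in A_1$.
\end{theorem}
\begin{proof}
Shifts have the Rokhlin property, and this property passes to inductive limits. For the converse, let $(e_g)$ be a Rokhlin tower and let $(f_m)$ be as in \ref{orthogonal}.

Suppose that $V$ is projective and $\psi:V\to A$ is a $*$-homomorphism. The $*$-homomorphism $v\mapsto e_1\psi(v)=(f_m\psi(v)f_m)_m$ takes values in $\prod_m\overline{f_mAf_m}/\bigoplus_m\overline{f_mAf_m}$. It therefore lifts to a sequence of $*$-homomorphisms $\chi_m:V\to\overline{f_mAf_m}$. By orthogonality,
\[
\Psi_m:C(G,V)\to A,\qquad\Psi_m(v)=\sum_g\alpha_g\bigl(\chi_m(v(g))\bigr)
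\]
is an equivariant $*$-homomorphism. The sequence $(\Psi_m(v))_m$ represents $\sum_ge_g\,\alpha_g\psi(v(g))$. Consequently,
\begin{equation}\label{converge}
\Psi_m(v)\to a\quad\text{whenever }\psi(v(g))=\alpha_g^{-1}(a)\text{ for all }g\in G.
\end{equation}

Fix a separable projective \cstar-algebra $P$ with a surjection $\pi:P\to A$. Define
\[
U_0=0,\qquad V_n=U_{n-1}*P,\qquad U_n=C(G,V_n).
\]
These algebras are separable and projective by \ref{projective}. We regard $U_{n-1}$ as an invariant subalgebra of $U_n$ via the equivariant embedding $u\mapsto(\lambda_g^{-1}(u))_g$.

Let $(a_j)$ be dense in $A$. Suppose we are given an equivariant $*$-homomorphism $\varphi_{n-1}:U_{n-1}\to A$ and a finite set $E_{n-1}\subset U_{n-1}$. Apply the above to the surjection $\psi=\varphi_{n-1}*\pi:V_n\to A$. By \eqref{converge}, the maps $\Psi_m$ converge pointwise to $\varphi_{n-1}$ on $U_{n-1}$, and every $a\in A$ has the form $\lim_m\Psi_m(v)$. Taking $\varphi_n=\Psi_m$ for large $m$, we get
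\[
\varphi_n(u)=_{2^{-n}}\varphi_{n-1}(u)\quad(u\in E_{n-1}),\qquad\varphi_n(v_{n,j})=_{2^{-n}}a_j\quad(j\leq n)
\]
for suitable $v_{n,j}\in U_n$. Choose a finite set $E_n\subset U_n$ containing $E_{n-1}$ and all $v_{n,j}$. We make these choices so that $\bigcup_nE_n$ is dense in $U=\varinjlim U_n$.

The maps $\varphi_n$ then converge pointwise on $\bigcup_nU_n$, and the limit extends to an equivariant $*$-homomorphism $\varphi:U\to A$. It is surjective, since $\|\varphi(v_{n,j})-a_j\|\leq2^{1-n}$. Put $A_n=\varphi(U_n)$. Every invariant ideal of $C(G,V_n)$ has the form $C(G,I)$, so $A_n$ is a shift.

If $A$ is unital, then some $A_n$ contains an invertible element of $A$, and hence contains $1$. We discard the earlier terms.
\end{proof}

An action $\alpha$ of a finite abelian group is \emph{locally representable} if there is an increasing sequence of invariant subalgebras $D_n$ with dense union such that $\alpha|_{D_n}$ is implemented by a unitary representation in the multiplier algebra of $D_n$. Such actions are approximately representable. On a separable, unital \cstar-algebra, $\alpha$ is approximately representable if and only if $\hat\alpha$ is a Rokhlin action; see \cite[3.8]{Izumi1}. The first part of the next result extends the local representability obtained under UHF-absorption in \cite[Theorem 3.4]{BS}, though we have no control over the building blocks.

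\begin{cor}\label{local rep}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item The dual of a Rokhlin action of $G$ on a separable \cstar-algebra is locally representable.
\item Every approximately representable action of $G$ on a separable, unital \cstar-algebra is locally representable.
\end{enumerate}
\end{cor}
\begin{proof}
(1) With $A_n$ as in \ref{structure}, the subalgebras $A_n\rtimes G\cong M_{|G|}\otimes B_n$ have dense union in $A\rtimes G$. On each of them, the dual action is implemented by the characters of $G$, viewed as diagonal matrices.

(2) Let $\alpha$ be approximately representable. By (1), the double dual action is locally representable, say with subalgebras $D_n$. By Takai duality, $(A,\alpha)$ is the corner of the double crossed product by an invariant projection $p$. Approximate $p$ by an invariant projection $p'$ in some $D_n$. Then $p$ and $p'$ are conjugate by an invariant unitary, so we may assume $p\in D_n$. Being invariant, $p$ commutes with the implementing unitaries of $D_m$ for $m\geq n$. So the subalgebras $pD_mp$ witness local representability.
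\end{proof}

Let $\omega\in Z^3(G,\mathbb T)$ be a normalized cocycle. Following \cite{GPS}, an \emph{$\omega$-anomalous action} on a unital \cstar-algebra consists of automorphisms $\gamma_g$ and unitaries $u_{g,h}$ with $u_{g,1}=u_{1,g}=1$ and
\[
\gamma_g\gamma_h=\Ad(u_{g,h})\gamma_{gh},\qquad\gamma_g(u_{h,k})u_{g,hk}u_{gh,k}^*u_{g,h}^*=\omega(g,h,k).
\]
It has the Rokhlin property if $\sum_g\gamma_g(e)=1$ for some projection $e\in F(A)$.

\begin{cor}\label{anomaly}
An approximate action on a separable, unital \cstar-algebra lifts to an $\omega$-anomalous action with the Rokhlin property if and only if it lifts to a Rokhlin action.
\end{cor}
\begin{proof}
An anomalous action with the Rokhlin property is an approximate action satisfying \ref{lifting}(3). This gives one implication.

For the other, we transplant a construction familiar from spin chains and UHF algebras; compare \cite{ElseNayak, Jones}. Let $\alpha$ be a Rokhlin action, and take unital subalgebras $A_n$ as in \ref{structure}. Let $p_{n,g}$ be the units of the summands of $A_n$. They are central in $A_n$, so all of them commute. We obtain a unital, equivariant $*$-homomorphism $C(G^{\mathbb N})\to A$, and we use it to regard functions of $x_1,x_2,\ldots\in G$ as elements of $A$. Functions of $x_n$ and $x_{n+1}$ commute with $A_n$. Put
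\[
u^{(n)}_{g,h}=\omega(x_n^{-1},g,h),\qquad v_g^{(n)}=\omega(x_n^{-1}x_{n+1},x_{n+1}^{-1},g).
\]
The cocycle identity at $(x_n^{-1},g,h,k)$ and at $(x_n^{-1}x_{n+1},x_{n+1}^{-1},g,h)$ reads
\begin{align*}
\alpha_g(u^{(n)}_{h,k})\,u^{(n)}_{g,hk}\,u^{(n)*}_{gh,k}\,u^{(n)*}_{g,h}&=\omega(g,h,k),\\
v^{(n)}_g\,\alpha_g(v^{(n)}_h)\,v^{(n)*}_{gh}&=u^{(n)}_{g,h}\,u^{(n+1)*}_{g,h}.
\end{align*}
Define $\gamma_g=\Ad(v_g^{(1)}\cdots v_g^{(n-1)})\alpha_g$ on $A_n$. These automorphisms are compatible, because $v_g^{(n)}$ commutes with $A_n$. They extend to an automorphism $\gamma_g\ue\alpha_g$ of $A$.

Since $u^{(n)}_{g,h}$ is central in $A_n$, the second identity gives $\gamma_g\gamma_h=\Ad(u^{(1)}_{g,h})\gamma_{gh}$. On the image of $C(G^{\mathbb N})$ we have $\gamma=\alpha$. Hence $(\gamma,u^{(1)})$ is $\omega$-anomalous by the first identity, and $e=(p_{n,1})_n$ witnesses the Rokhlin property.
\end{proof}

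\section{The range of the invariant on classifiable \cstar-algebras}
\noindent
In this section $A$ is unital and classifiable, $T(A)\neq\emptyset$, and $V=\Aff T(A)$. For $f\in V$, we write $f>0$ if $f(\tau)>0$ for all $\tau\in T(A)$.

Let $H$ be an invariant subgroup of a $G$-module $M$. We call a homomorphism $\theta:H\to M$ a \emph{Higman map} if
\[
\sum_{g\in G}g\,\theta(g^{-1}x)=x\qquad\text{for all }x\in H.
\]
For $H=M$, the existence of such a map is Higman's criterion for $M$ to be a direct summand of an induced module.

\begin{defi}\label{def li}
An action of $G$ on $KT_u(A)$ is \emph{locally induced} if the following holds. Let $H_i\subset K_i(A)$ be finitely generated invariant subgroups for $i=0,1$, and let $W\subset V$ be a finite-dimensional invariant subspace. Let $S\subset W\times H_0$ be a finite set of pairs $(f,x)$ with $f+\rho(x)>0$. Then there are Higman maps $\theta_i:H_i\to K_i(A)$ and a linear Higman map $\theta:W\to V$ such that
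\[
\theta(f)+\rho(\theta_0(x))>0\qquad\text{for all }(f,x)\in S.
\]
\end{defi}

\begin{theorem}\label{range}
An action of $G$ on $KT_u(A)$ is induced by a Rokhlin action on $A$ if and only if it is locally induced.
\end{theorem}

The maps $\theta$ and $\theta_0$ are not required to be compatible with $\rho$. To obtain exact compatibility, we enlarge $V$ to
\[
\mathcal V=V\oplus(K_0(A)\otimes\IR),\qquad\pi:\mathcal V\to V,\quad\pi(f,x)=f+\rho(x),
\]
and use the pairing $K_0(A)\to\mathcal V$ given by $x\mapsto(0,x)$. We identify $V$ with the first summand, and we write $y>0$ if $\pi(y)>0$. The next lemma plays the role of Shen's criterion in the theory of dimension groups \cite{EHS}.

\begin{lemma}\label{factor}
Let $L$ be a finite-dimensional real vector space, $S\subset L$ a finite set and $\Theta:L\to\mathcal V$ a linear map with $\Theta(s)>0$ for all $s\in S$. Then $\Theta=m\circ r$ for linear maps $r:L\to\IR^k$ and $m:\IR^k\to\mathcal V$ such that $r(S)\subset(0,\infty)^k$ and $m(\delta_j)>0$ for every standard basis vector $\delta_j$.
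\end{lemma}
\begin{proof}
Let $w_1,\dots,w_d$ be a basis of $L$, with dual basis $w^1,\dots,w^d$. Evaluating $\pi\Theta$ at a trace and rescaling, we find a linear functional $\kappa$ on $L$ with $\kappa(s)>|w^j(s)|$ for all $s\in S$ and all $j$. Choose $\eta>0$ so small that
\[
\Theta_1:L\to V,\qquad\Theta_1(w)=\pi\Theta(w)-2d\eta\,\kappa(w)1
\]
still satisfies $\Theta_1(s)>0$ for $s\in S$.

By the Lazar--Lindenstrauss theorem \cite{LL}, the identity of $V$ is a pointwise limit of compositions $m_1r_1$ of unital positive maps $V\to\IR^l\to V$. After a small perturbation of $m_1$, we may assume that $m_1(\delta_i)>0$ for all $i$. Choose these maps so that the elements
\[
y_j=\Theta(w_j)-2d\eta\,\kappa(w_j)1-m_1r_1\Theta_1(w_j)\in\mathcal V
\]
satisfy $\|\pi(y_j)\|=\|\Theta_1(w_j)-m_1r_1\Theta_1(w_j)\|<\eta$. Then
\[
\Theta(w)=m_1\bigl(r_1\Theta_1(w)\bigr)+\sum_{j=1}^d\sum_\pm\bigl(\kappa(w)\pm w^j(w)\bigr)\bigl(\eta1\pm\tfrac12y_j\bigr).
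\]
This is a factorization of the required kind through $\IR^{l+2d}$.
\end{proof}

\begin{proof}[Proof of \ref{range}]
\emph{Necessity.} Let $\alpha$ be a Rokhlin action, with unital subalgebras $A_n$ as in \ref{structure}. Let $H_i$, $W$ and $S$ be as in \ref{def li}. Choose $\eta>0$ with $f+\rho(x)>3\eta$ for all $(f,x)\in S$.

The natural map $A_{\mathrm{sa}}\to V$ is surjective. By averaging, it has an equivariant linear right inverse $\ell:W\to A_{\mathrm{sa}}$ over $W$. Each $H_i$ is a finitely presented $\IZ[G]$-module, so for large $n$ its inclusion into $K_i(A)$ lifts to an equivariant map $\ell_i:H_i\to K_i(A_n)$. Enlarging $n$, choose for each $s=(f,x)\in S$ a self-adjoint $b_s\in A_n$ with $b_s=_\eta\ell(f)$. Then
\begin{equation}\label{trace}
\tau(b_s)+\tau_*(\ell_0(x))>2\eta
\end{equation}
for all $\tau\in T(A)$. Since $T(A)$ is the inverse limit of the compact sets $T(A_n)$, we may enlarge $n$ once more so that \eqref{trace} holds for all $\tau\in T(A_n)$.

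Let $p\in A_n$ be a central projection with $\sum_g\alpha_g(p)=1$. Let $\theta_i$ be the composition of $\ell_i$ with the map induced by the $*$-homomorphism $A_n\to A$, $a\mapsto pa$. Put $\theta(f)(\tau)=\tau(p\ell(f)p)$. These are Higman maps. For $\tau\in T(A)$ we have $\tau(p)>0$ by simplicity, and $\tau(p\,\cdot\,)/\tau(p)$ is a tracial state on $A_n$. So \eqref{trace} gives
\[
\bigl(\theta(f)+\rho(\theta_0(x))\bigr)(\tau)\geq2\eta\tau(p)-\eta\tau(p)>0\qquad\text{for all }(f,x)\in S.
\]

\emph{Sufficiency.} Suppose that the action is locally induced, and write $u=[1]$. We will express the invariant as a limit of invariants of shifts, as Izumi does for Kirchberg algebras in \cite{Izumi2}.

For $W$ and $H_0$ as in \ref{def li}, the elements $y>0$ form an open cone in $L=W\oplus(H_0\otimes\IR)$. Each of them is a positive linear combination of elements of $W\times H_0$ lying in this cone. So the condition in \ref{def li} holds for every finite subset $S$ of this cone, with $\theta_0$ extended linearly.

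We choose increasing sequences $H_{i,n}$ and $W_n$ as in \ref{def li}, and an increasing sequence of finite invariant sets
\[
S_n\subset\{y\in L_n\mid y>0\},\qquad L_n=W_n\oplus(H_{0,n}\otimes\IR)\subset\mathcal V.
\]
We start with $u\in H_{0,1}$ and $(0,u)\in S_1$. Given the data at stage $n$, the hypothesis provides Higman maps $\theta_{i,n}$ on $H_{i,n}$ and $\theta_n$ on $W_n$. By \ref{factor}, applied to $S_n$, the Higman map $\theta_n\oplus\theta_{0,n}:L_n\to\mathcal V$ factors as $m_nr_n$ through some $\IR^{k_n}$. We choose the data at stage $n+1$ so large that $\theta_{i,n}(H_{i,n})\subset H_{i,n+1}$ and $m_n(\delta_j)\in S_{n+1}$ for all $j$. By the usual bookkeeping we also arrange that
\begin{itemize}
\item $\bigcup_nH_{i,n}=K_i(A)$, and $\bigcup_nW_n$ is dense in $V$;
\item for each $j$, the set $L_j\cap\bigcup_nS_n$ is dense in $\{y\in L_j\mid y>0\}$.
\end{itemize}

By \ref{classification}(1), there is a unital classifiable \cstar-algebra $B_n$ with
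\[
K_i(B_n)=H_{i,n},\qquad[1]=u,\qquad\Aff T(B_n)=\IR^{k_n},
\]
where the order unit of $\IR^{k_n}$ is $r_n(0,u)$ and the pairing is $x\mapsto r_n(0,x)$. Let $C_n=C(G,B_n)$. We define equivariant maps
\[
(H_{0,n},H_{1,n},L_n)\xrightarrow{\ J_n\ }KT_u(C_n)\xrightarrow{\ Q_n\ }(H_{0,n+1},H_{1,n+1},L_{n+1})
\]
by the following formulas on the groups and on the vector spaces, respectively:
\begin{align*}
J_n(x)&=(g^{-1}x)_g,&Q_n\bigl((x_g)_g\bigr)&=\sum_gg\,\theta_{i,n}(x_g),\\
J_n(y)&=(r_n(g^{-1}y))_g,&Q_n\bigl((t_g)_g\bigr)&=\sum_gg\,m_n(t_g).
\end{align*}
Both maps respect the pairings, since $m_nr_n(0,x)=(0,\theta_{0,n}(x))$. The Higman identity says that $Q_nJ_n$ is the inclusion. As $J_n(u)=[1]$, it follows that $Q_n([1])=u$.

Thus $J_{n+1}Q_n$ preserves units and pairings. Since $g\,m_n(\delta_j)\in S_{n+1}$ for all $g$ and $j$, it takes non-zero positive elements of $\Aff T(C_n)$ to strictly positive ones. By \ref{classification}(2), its component at $1\in G$ is induced by a unital embedding $\varphi_n:C_n\to B_{n+1}$. Define
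\[
\Phi_n:C_n\to C_{n+1},\qquad\Phi_n(b)(g)=\varphi_n(\lambda_g^{-1}(b)).
\]
This map is equivariant. It induces $J_{n+1}Q_n$, because an equivariant map into a shift is determined by its component at $1$.

Let $C=\varinjlim(C_n,\Phi_n)$, with the limit action, which has the Rokhlin property. Each $\Phi_n$ sends non-zero elements to full elements, so $C$ is simple. Nuclearity, $\mathcal Z$-stability and the UCT pass to this limit, so $C$ is classifiable. The maps $J_n$ and $Q_n$ identify $K_i(C)$ with $K_i(A)$, and the algebraic limit of the spaces $\Aff T(C_n)$ with $L=\bigcup_nL_n$. The positive cone of this limit corresponds to
\[
\mathcal P=\bigcup_nQ_n\bigl(\Aff T(C_n)_+\bigr)\subset\{0\}\cup\{y\in L\mid y>0\}.
\]
This convex cone contains every $S_n$. A dense convex subset of a finite-dimensional open convex set is the whole set, so the displayed inclusion is an equality.

Now $T(C)$ consists of the linear functionals $t$ on $L$ with $t(0,u)=1$ and $t\geq0$ on $\mathcal P$. For $y\in L$ and $c>\|\pi(y)\|$ we have $c(0,u)\pm y\in\mathcal P$, and so $|t(y)|\leq\|\pi(y)\|$. Since $\pi(L)$ is dense in $V$, these functionals are exactly the maps $y\mapsto\pi(y)(\tau)$ with $\tau\in T(A)$. Altogether we obtain an equivariant isomorphism $KT_u(C)\cong KT_u(A)$. By \ref{classification}(3) it is induced by an isomorphism $C\cong A$, which carries the limit action to the desired Rokhlin action.
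\end{proof}

\section{Examples and applications}
\noindent
A $G$-module $M$ is \emph{completely cohomologically trivial} if $nM$ is cohomologically trivial for all $n\geq1$. We use two facts from \cite[Section 3]{Izumi2}. First, the $K$-groups of a simple, unital \cstar-algebra with a Rokhlin action have this property. Second, every countable module with this property is an inductive limit of induced modules $\IZ[G]\otimes N$.

\begin{cor}\label{cct}
Let $A$ be unital, classifiable and stably finite. Assume that the closure of $\rho(K_0(A))$ in $\Aff T(A)$ is $|G|$-divisible. Then an action of $G$ on $KT_u(A)$ is induced by a Rokhlin action if and only if $K_0(A)$ and $K_1(A)$ are completely cohomologically trivial.
\end{cor}
\begin{proof}
Only sufficiency needs proof. Let $H_i$, $W$ and $S$ be as in \ref{def li}. The inclusion $H_i\subset K_i(A)$ factors equivariantly through an induced module $\IZ[G]\otimes N$. Inserting the projection onto $1\otimes N$ gives a Higman map $\theta_i$. On $W$ we take $\theta=|G|^{-1}\id$. It remains to modify $\theta_0$ so that $\rho\theta_0$ is close to $|G|^{-1}\rho$ on a given finite set.

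Let $H'$ be a finitely generated invariant subgroup containing $H_0$ and $\theta_0(H_0)$. The map $\rho$ vanishes on torsion, and $H'$ is free modulo torsion. By the divisibility assumption, there are homomorphisms $\psi_k:H'\to K_0(A)$ with $\rho\psi_k\to|G|^{-1}\rho$ pointwise. The maps $\Delta_k=\id-\sum_gg\psi_kg^{-1}$ are equivariant, and $\rho\Delta_k\to0$ pointwise on $H'$. Put
\[
\theta_0^{(k)}=\psi_k+\Delta_k\theta_0:H_0\to K_0(A).
\]
Then $\sum_gg\theta_0^{(k)}g^{-1}=(\id-\Delta_k)+\Delta_k=\id$, and $\rho\theta_0^{(k)}\to|G|^{-1}\rho$ pointwise. Hence the action is locally induced, and \ref{range} applies.
\end{proof}

\begin{rem}
The divisibility assumption holds if $A$ has real rank zero; for TAF algebras, compare the model actions in \cite{Izumi2}. It also holds if $A$ absorbs $M_{|G|^\infty}$. In that case the condition on the $K$-groups is automatic, which gives the surjectivity conjectured in \cite[Section 2]{BS}.
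\end{rem}

\begin{example}
Let $G$ be non-trivial, and let $A$ be unital and classifiable with a unique tracial state. An action on $KT_u(A)$ is induced by a Rokhlin action if and only if $\rho(K_0(A))$ is dense in $\IR$ and both $K$-groups are completely cohomologically trivial.

By \ref{cct}, we only have to exclude the case $\rho(K_0(A))=c\IZ$ with $c>0$. Pick $x$ with $\rho(x)=c$ and apply \ref{def li} to the orbit of $(0,x)$. This gives the contradiction $c=\sum_g\rho(\theta_0(g^{-1}x))\geq|G|c$. For instance, take $K_0(A)=\IZ[G]$ with $[1]=\sum_gg$, the normalized augmentation as pairing, and $K_1(A)=0$. The translation action is not induced by a Rokhlin action, although $K_0(A)$ is a free module.
\end{example}

\begin{example}
With several traces, divisibility is not necessary. Let $D=\{(a,b)\in\IQ^2\mid a-b\in\IZ\}$. Let $A$ be unital and classifiable with
\[
K_0(A)=D\oplus D\subset\IR^2\oplus\IR^2=\Aff T(A),\qquad[1]=(1,1,1,1),\qquad K_1(A)=0,
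\]
and let $\IZ_2$ exchange the two summands. The closure of $K_0(A)$ is not $2$-divisible. For $(x,y)\in\IR^2\oplus\IR^2$, let $s$ be the sum of the four coordinates, and put
\[
\theta(x,y)=\bigl(x-\eps s(1,1),\ \eps s(1,1)\bigr).
\]
For rational $\eps>0$, this is a Higman map on both $\Aff T(A)$ and $K_0(A)$. For small $\eps$, it preserves strict positivity on any given finite set. So the action is induced by a Rokhlin action.
\end{example}

We now turn to the UCT problem. Recall that a separable \cstar-algebra $B$ satisfies the UCT if and only if $KK_*(B,Z)=0$ for every separable $Z$ with $K_*(Z)=0$; see \cite[23.10.5]{BlaKK}. The following construction is an equivariant version of Dadarlat's passage to residually finite-dimensional and TAF algebras \cite{Dadarlat}.

\begin{prop}\label{transfer}
Let $U$ be an infinite-dimensional UHF algebra. For every action $\alpha:G\curvearrowright\CO_2$, there is an action $\gamma:G\curvearrowright U$ with the tracial Rokhlin property such that $U\rtimes_\gamma G$ satisfies the UCT if and only if $\CO_2\rtimes_\alpha G$ does.
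\end{prop}
\begin{proof}
The suspension $S\CO_2$ is quasidiagonal by \cite{Voiculescu}, so it embeds into some $\prod_kM_{d_k}/\bigoplus_kM_{d_k}$. It therefore embeds equivariantly into $\prod_kF_k/J$, where $F_k=C(G,M_{d_k})$ and $J=\bigoplus_kF_k$. Let $R\subset\prod_kF_k$ be its preimage, and put
\[
I=\{f\in C_0((0,1],R)\mid f(1)\in J\}.
\]
Then $I$ is separable, nuclear and residually finite-dimensional. There is an equivariant extension
\[
0\to C_0((0,1],J)\to I\to S^2\CO_2\to0,
\]
whose ideal is equivariantly contractible. Hence $I$ is $KK$-contractible, and $I\rtimes G$ is $KK$-equivalent to $\CO_2\rtimes G$. Let $B$ be the unitization of $I$, with canonical character $\epsilon$.

By inducing finite-dimensional representations, we find unital, finite-dimensional covariant representations $\pi_n$ of $B$ such that every non-zero element of $B$ survives in infinitely many of them. Write $U=\bigotimes_nM_{l_n}$ with $l_n\geq n(1+\dim\pi_n+|G|)$. Define
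\[
\chi_n:B\to M_{l_n}\otimes B,\qquad\chi_n(b)=\diag\bigl(b,\ \pi_n(b)\otimes1_B,\ \epsilon(b)1_B,\dots,\epsilon(b)1_B\bigr).
\]
Let $G$ act on $\mathbb C^{l_n}$ as follows. It acts trivially on the first coordinate, and on the second block by the unitary representation belonging to $\pi_n$. On the remaining coordinates it acts by as many copies of the regular representation as fit, and trivially on the rest. Then $\chi_n$ is equivariant. Put
\[
D_n=M_{l_1}\otimes\dots\otimes M_{l_{n-1}}\otimes B,\qquad D=\varinjlim(D_n,\id\otimes\chi_n),
\]
and let $\gamma$ be the limit action. The scalar matrices form a copy of $U$ in $D$.

A non-zero positive element of $D_m$ has, at some later stage, a non-zero scalar matrix as a direct summand. Hence $D$ is simple, and every non-zero hereditary subalgebra of $D$ contains a projection equivalent to a non-zero projection in $U$.

The copies of the regular representation give orthogonal projections $p_{n,g}\in M_{l_n}$ with $\gamma_g(p_{n,h})=p_{n,gh}$. They commute with $D_n$. Their sum $p_n$ cuts $D_n$ down to a matrix algebra, and $1-p_n\in U$ has trace at most $1/n$. It follows that $D$ is TAF and that $\gamma$ has the tracial Rokhlin property.

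The unital map $\mathbb C\to B$ is a $KK$-equivalence. So the nuclear \cstar-algebra $D$ satisfies the UCT, and $U\subset D$ induces an isomorphism on $K$-theory. This is an order isomorphism, since $D$ is stably finite and $K_0(U)$ is totally ordered. By Lin's classification theorem \cite{Lin}, $D\cong U$.

Finally, let $Z$ be separable with $K_*(Z)=0$. The connecting map $D_n\rtimes G\to D_{n+1}\rtimes G$ is the orthogonal sum of an embedding as a full corner and a $*$-homomorphism that factors through a finite-dimensional algebra. So it induces an isomorphism on $KK_*(\,\cdot\,,Z)$. By the Milnor sequence \cite[21.5.2]{BlaKK},
\[
KK_*(D\rtimes G,Z)\cong KK_*(B\rtimes G,Z)\cong KK_*(I\rtimes G,Z)\cong KK_*(\CO_2\rtimes G,Z).
\]
This proves the claim.
\end{proof}

\begin{theorem}\label{UCT}
Let $U$ be an infinite-dimensional UHF algebra, and let $p\neq q$ be primes. The following are equivalent:
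\begin{enumerate}
\item All separable, nuclear \cstar-algebras satisfy the UCT.
\item All crossed products of $U$ by $\IZ_p$ or $\IZ_q$ satisfy the UCT.
\item For every action $\gamma$ of $\IZ_p$ or $\IZ_q$ on $U$ with the tracial Rokhlin property, $U^\gamma$ is an AH algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear. If $\gamma:G\curvearrowright U$ has the tracial Rokhlin property, then $U\rtimes_\gamma G$ is simple and TAF by \cite{Phillips}, and so is its full corner $U^\gamma$. By \cite{Lin}, $U^\gamma$ is then AH if and only if $U\rtimes_\gamma G$ satisfies the UCT. This gives $(2)\Rightarrow(3)$.

If (3) holds, the same observation and \ref{transfer} show that all crossed products of $\CO_2$ by $\IZ_p$ or $\IZ_q$ satisfy the UCT. By \cite[Theorem 4.17]{BS}, this implies (1).
\end{proof}

\end{document}
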